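# Strichartz estimates under nonlinear damping and the damping–source problem in the full energy range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the critical $L^4_tL^{12}_x$ Strichartz estimate on a smooth bounded domain in $\mathbb R^3$ survives the damping $|u_t|^{m-1}u_t$, $1\le m\le 5/3$, without loss of derivatives. We deduce local well-posedness of the damped wave equation with source $\pm|u|^{p-1}u$, with or without memory, for all $m\ge1$ and $1<p\le5$. We then show that memory of any mass fails to prevent blow-up when $p>m$, up to the full depth of the potential well. For $m<p<5$, every solution of the focusing equation either blows up in finite time or converges to the set of equilibria.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, $m\ge1$ and $1<p\le5$. Put $g(s)=|s|^{m-1}s$ and $f(s)=\pm|s|^{p-1}s$; the sign $+$ is *focusing*. We study
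$$
u_{tt}-k_0\Delta u+\int_0^\infty\mu(s)\Delta u(t-s)\,ds+g(u_t)=f(u),\qquad u|_{\partial\Omega}=0, \tag{1}
$$
with $(u,u_t)(0)=(u_0,u_1)$ and history $u(-s)=\phi(s)$ for $s>0$. Here
$$
\mu\in W^{1,1}(0,\infty),\qquad \mu\ge0,\qquad \mu'\le0,\qquad k_0=1+\int_0^\infty\mu .
$$
This is the model of Guo, Rammaha and Sakuntasathien [GRS]. The case $\mu=0$ is the equation of Georgiev and Todorova [GT].

### Known results

*Well-posedness.* The range $p\le3$ is treated in [GT]. The range $p(m+1)/m<6$ is due to Feireisl [F] and Bociu–Lasiecka [BL], and with memory to [GRSTT]. For linear damping, the Strichartz estimates of [BLP, BSS] reach $p=5$. They do not apply when $m>1$, because $g(u_t)$ is not controlled in $L^1_tL^2_x$.

Building on Todorova–Yordanov [TY], Liu, Meng, Han and Zhang [LMHZ] reached $p\le\min\{5,3m\}$ for $\mu=0$ and dissipative $f$. They left open what they call the uncharted "triangle region"
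$$
1<m<5/3,\qquad 3m<p\le5 .
$$
On the torus, [LMZ] covers the part $p\le 7-2m$.

*Blow-up.* Without memory, $p>m$ gives blow-up on the unstable side below the potential well depth $d$ [GT, V]. With memory, results going back to Messaoudi [M] restrict the mass of the kernel. The theorems of [GRS] require $p>\max\{m,\sqrt{k_0}\}$ and energy below a level strictly smaller than $d$. The same mass restriction appears in the recent paper [LZ]. For dichotomies and convergence to equilibria under linear damping, see [BRS, P].

### New results

Write $\Box=\partial_t^2-\Delta$, $L^qL^s=L^q_tL^s_x$, $|u|_1=\|\nabla u\|_2$ and $\langle u,v\rangle=\int\nabla u\cdot\nabla v$. For a function of $(t,x)$, $\|\cdot\|_s$ is the space-time norm, unless the time is fixed. For $u$ with values in $H^1_0$, set $\|u\|_{\mathcal H}=\|\nabla u\|_{L^\infty L^2}+\|u_t\|_{L^\infty L^2}$.

**Theorem 1.** *Let $2\le r\le 8/3$. If $v\in L^\infty(I;H^1_0)$ solves $\Box v=F+G$ on $I\times\Omega$, with $|I|\le1$, then*
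$$
\|v\|_{L^4L^{12}}\le C(\Omega,r)\big(\|v\|_{\mathcal H}+\|v_t\|_{r}+\|F\|_{r'}+\|G\|_{L^1L^2}\big).
$$

For $r=m+1$ and $F=-g(v_t)$, the two middle terms are exactly what the dissipation controls.

Outside Sections 2 and 3 we put
$$
r=m+1,\qquad q=\min\{4,\,1+5/m\},\qquad X=L^qL^{3q}.
$$
The quadratic and total energies are
$$
\mathscr E[u](t)=\tfrac12\Big(\|u_t\|_2^2+|u|_1^2+\int_0^\infty\mu(s)|u(t)-u(t-s)|_1^2ds\Big),\qquad E=\mathscr E\mp\frac{\|u\|_{p+1}^{p+1}}{p+1}.
$$
Data always satisfy $\mathscr E(0)<\infty$. A *weak solution* is a distributional solution taking the data, with $\|u\|_{\mathcal H}+\|u_t\|_r$ finite on compact time intervals.

The history acts through $b(t)=\int_0^\infty\mu(t+s)\phi(s)\,ds$, which always lies in $W^{1,1}(0,T;H^1_0)$. Call the data *admissible* if for every $T$
$$
b\in\mathcal B_T:=W^{1,1}(0,T;H^1_0)\cap W^{2,1}(0,T;L^2)\cap L^4(0,T;L^{12}).
$$
This does not restrict $(u_0,u_1)$. It is automatic without memory and for finite memory ($\phi=0$). It holds for the histories of [GRS], which have $\int\mu\|\phi'\|_2^2<\infty$, whenever $\int\mu\|\phi\|_{12}<\infty$.

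**Theorem 2 (well-posedness).** *Let $m\ge1$ and $1<p\le5$, and let the data be admissible.*

*(a) There is a unique maximal weak solution on an interval $[0,T^*)$ with $u\in X(0,T)$ for all $T<T^*$. It is continuous in $H^1_0\times L^2$ and satisfies the energy identity.*

*(b) If $p<5$, it is unique among all weak solutions, and $T^*<\infty$ implies $\limsup_{t\to T^*}\|\nabla u(t)\|_2=\infty$. If $p=5$ and $T^*<\infty$, then $\|u\|_{\mathcal H}+\|u\|_X=\infty$ on $(0,T^*)$.*

*(c) Let $T<T^*$. If $\tilde u$ has admissible data, with $\tilde b$ in a fixed bounded subset of $\mathcal B_T$ and $\mathscr E[u-\tilde u](0)$ small enough, then $\tilde u$ exists on $[0,T]$ and $\sup_{[0,T]}\mathscr E[u-\tilde u]\le C\,\mathscr E[u-\tilde u](0)$.*

*(d) $T^*=\infty$ if $p\le m$, or if $f$ is defocusing and $p<5$.*

Let $\gamma$ be the best constant in $\|u\|_{p+1}\le\gamma|u|_1$. Put $y_0=\frac12\gamma^{-2(p+1)/(p-1)}$. Then $d=\frac{p-1}{p+1}y_0$ is the potential well depth.

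**Theorem 3 (blow-up and dichotomy).** *Let $f$ be focusing and $1\le m<p\le5$, with no restriction on $k_0$. Let $u$ be a weak solution with any finite-energy history, such that $f(u)\in L^1L^2+L^{r'}$ on compact time intervals.*

*(a) If $u$ is global, then $\displaystyle\frac{p-1}{2(p+1)}\liminf_{t\to\infty}\|u(t)\|_{p+1}^{p+1}\le\inf_{t\ge0}E(t)$.*

*(b) If $E(0)<0$, or if $E(0)<d$ and $\mathscr E(0)>y_0$, then $u$ is not global.*

*(c) If $p<5$ and $u$ is global, then $\mathscr E$ is bounded, and $(u,u_t)$ converges in $H^1_0\times L^2$ to the set $\{(\psi,0):-\Delta\psi=f(\psi)\}$.*

Theorem 3 applies to all solutions of Theorem 2 and to all solutions considered in [GRS]. Large multiples of a fixed nonzero $u_0$, with $u_1=0$ and $\phi=0$, have negative energy. So for every kernel and every $p\le5$, **all focusing solutions of Theorem 2 are global if and only if $p\le m$.**

At $p=5$ we do not claim unconditional uniqueness, nor defocusing global existence when $m<5$.

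The angular decomposition in Section 3 is that of Smith–Sogge [SS] and [BSS]. We replace their parametrix by the free wave kernel and a boundary term, which we control by a Rellich identity. We use freely the Euclidean dispersive and Strichartz estimates, Littlewood–Paley theory and the Christ–Kiselev lemma [CK].

## 2. A Euclidean estimate

Fix real functions $\alpha\in C_c^\infty(0,\infty)$ and $\beta\in C_c^\infty(\mathbb R)$. For $\lambda\ge1$ and $0<\theta\le1$ put
$$
S=\alpha(|D|/\lambda)\,\beta\big(D_3/(\theta\lambda)\big).
$$
These operators are uniformly bounded on every $L^s(\mathbb R^3)$. Let $\Sigma$ be a piece of smooth surface such that
$$
|x_3-\tilde x_3|\le\varepsilon_0\theta|x-\tilde x|\qquad(x,\tilde x\in\Sigma), \tag{2}
$$
where $\varepsilon_0=\varepsilon_0(\alpha,\beta)$ is small. In particular, $\Sigma$ lies in a Lipschitz graph over $(x_1,x_2)$. Let $\delta_\Sigma$ be its surface measure.

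**Lemma 4.** *Let $2\le r\le8/3$. Let $W\in L^\infty(\mathbb R;H^1(\mathbb R^3))$ have compact support in time and satisfy $\Box W=F+G+h\delta_\Sigma$, with $h$ supported in a time interval of length $\theta$. If $h\neq0$, assume that $0\notin\operatorname{supp}\beta$ or $\theta\le2\lambda^{-1/3}$. Then*
$$
\lambda^{1/8}\|SW\|_{L^4L^8}\lesssim\|F\|_{r'}+\|W_t\|_r+\lambda\|W\|_r+\theta^{1/4}\|G\|_{L^1L^2}+\theta^{-\frac14-\frac1{100}}\|h\|_{L^2(\mathbb R\times\Sigma)} .
$$

*Proof.* We introduce an artificial linear damping. Put
$$
\kappa=\tfrac12-\tfrac1r\in[0,\tfrac18],\qquad \sigma=\lambda^{2\kappa/(1-6\kappa)}\le\lambda,
$$
$$
RH(t)=\int_{-\infty}^te^{-\sigma(t-s)}\frac{\sin((t-s)|D|)}{|D|}H(s)\,ds .
$$
Duhamel's formula for $e^{\sigma t}W$ gives
$$
W=RF+\sigma R(2W_t+\sigma W)+RG+R(h\delta_\Sigma). \tag{3}
$$

**The first two terms.** For $T\in2^{\mathbb Z}$, let $R_T$ be the part of $SR$ with $T\le t-s<2T$. Up to the factor $Ce^{-\sigma T}$, its norms are at most
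$$
L^2\to L^{8/r}L^{16/r}:\ T^{1/2}\lambda^{\frac12-\frac{5r}{16}},\qquad L^1\to L^\infty:\ \lambda T^{-1},\qquad L^\infty\to L^\infty:\ T^2 .
$$
For the first bound, the pair $(8/r,16/r)$ is wave-admissible since $r\le8/3$. Apply the Strichartz estimate and Cauchy–Schwarz on time intervals of length $T$, and sum using $8/r\ge2$. The second bound is the dispersive estimate. The third follows from Kirchhoff's formula.

Interpolate the first bound, with weight $2/r$, against each of the other two:
$$
\|R_T\|_{L^{r'}\to L^4L^8}\lesssim e^{-\sigma T}T^{\frac12-3\kappa}\lambda^{-\frac18+\kappa},\qquad
\|R_T\|_{L^{r}\to L^4L^8}\lesssim e^{-\sigma T}T^{\frac12+3\kappa}\lambda^{-\frac18-\kappa}.
$$
Both powers of $T$ are positive, and $\sigma^{1/2-3\kappa}=\lambda^\kappa$. Summing in $T$ gives
$$
\|SR\|_{L^{r'}\to L^4L^8}+\sigma\|SR\|_{L^r\to L^4L^8}\lesssim\lambda^{-1/8}.
$$

**The third term.** It suffices to prove
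$$
\|Se^{it|D|}\psi\|_{L^4L^8}\lesssim\theta^{1/4}\lambda^{7/8}\|\psi\|_2 . \tag{4}
$$
Rescale to $\lambda=1$, and let $K(t,x)$ be the kernel of $S^2e^{it|D|}$. The dispersive estimate gives $|K|\lesssim|t|^{-1}$. Also $(\partial_{\xi_1}^2+\partial_{\xi_2}^2)|\xi|\ge|\xi|^{-1}$. So a partition of unity and van der Corput's lemma at fixed $\xi_3$ give $|K|\lesssim\theta|t|^{-1/2}$.

Thus $|K|\lesssim(\theta/|t|)^{2/3}$, and $S^2e^{it|D|}$ maps $L^{8/7}$ to $L^8$ with norm $\lesssim(\theta/|t|)^{1/2}$. The Hardy–Littlewood–Sobolev inequality and the $TT^*$ argument give (4).

**The fourth term.** We claim that for $|I|\le\theta$
$$
\|Se^{it|D|}\psi\|_{L^2(I\times\Sigma)}\lesssim\theta^{-\frac12-\frac1{100}}\|\psi\|_2 . \tag{5}
$$
Bernstein's inequality in $x_3$ gives $\|S\psi\|^2_{L^2(\Sigma)}\lesssim\theta\lambda\|\psi\|_2^2$. This proves (5) when $\theta\le2\lambda^{-1/3}$.

If $0\notin\operatorname{supp}\beta$, we prove (5) with $I=\mathbb R$, and may rescale to $\lambda=1$. Let $A(t)$ be the operator on $L^2(\Sigma)$ with kernel $K(t,x-\tilde x)$. The Bernstein bound gives $\|A(t)\|\lesssim\theta$.

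Let $x\in\Sigma-\Sigma$. If $|x|\ge2|t|$, the phase $x\cdot\xi+t|\xi|$ has gradient at least $|x|/2$. If $|x|\le2|t|$, then (2) gives $\big|x_3+t\xi_3/|\xi|\big|\gtrsim\theta|t|$ on the support of the symbol. Integrate by parts, in $\xi$ in the first case and in $\xi_3/\theta$ in the second. For every $M$ we get
$$
|K(t,x)|\lesssim_M\big(\theta^2(|t|+|x|)\big)^{-M}.
$$
Schur's test gives $\|A(t)\|\lesssim\theta^{-2M}|t|^{2-M}$. Splitting at $|t|=\theta^{-2-1/50}$ and taking $M$ large, we find $\int\|A(t)\|\,dt\lesssim\theta^{-1-1/50}$. Now $TT^*$ gives (5).

Write $S=\tilde SS$, with $\tilde S$ of the same form. Compose (4) for $\tilde S$ with the dual of (5). This bounds the fourth term, but without the factor $e^{-\sigma|t-s|}$ and the restriction $s<t$. The factor is a probability average of the functions $e^{i\omega(t-s)}$, so it can be inserted. The restriction is supplied by the Christ–Kiselev lemma, since $2<4$. ∎

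## 3. Proof of Theorem 1

### Reductions

Normalize the sum of norms on the right to be $1$. Extend $v$ forward in time by solving $\Box v+|v_t|^{r-2}v_t=0$ [LS], and backward using the opposite sign of the damping. Then cut off in time. By the energy identity, all four norms remain $O(1)$. So we may assume that $v$ is defined for all $t$ and supported in $|t|\le2$.

A spatial partition of unity changes $G$ by $O(1)$ in $L^1L^2$. Consider a piece near the boundary. Use normal coordinates $x=\Phi(Z)=\Phi(z,0)+y\,n(z)$, where $Z=(z,y)$ lies in a small ball $B$ centered at $0$ and $n$ is the inward unit normal. We arrange that the piece is supported in $\frac12B$ and that $\frac12|\xi|\le|D\Phi^T\xi|\le2|\xi|$.

Up to first order terms, the Laplacian is
$$
L=\partial_y^2+\partial_i\,a^{ij}\partial_j\qquad(i,j\in\{1,2\}),
$$
with $a^{ij}$ as close to $\delta^{ij}$ as we wish. Extend $a^{ij}$ smoothly to $\mathbb R^3$, close to $\delta^{ij}$ and constant at infinity, and replace it by $a^{ij}(z,|y|)$. Then $a$ and $\nabla_za$ are bounded and Lipschitz. The odd extension $U$ of our piece solves
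$$
U_{tt}-LU=F+G\quad\text{on }\mathbb R^{1+3},
$$
with new $F,G$, and all four norms are $O(1)$.

Let $\varphi_0\in C_c^\infty(-2,2)$ be even and equal to $1$ on $[-1,1]$, and let $\varphi(s)=\varphi_0(s)-\varphi_0(2s)$. Put $P_1=\varphi_0(|D|)$ and $P_\lambda=\varphi(|D|/\lambda)$ for $\lambda=2,4,\dots$. Write $U_\lambda=P_\lambda U$, and likewise for $F$ and $G$. Define
$$
e_\lambda(t)=\sum_\nu\min\{\lambda/\nu,\nu/\lambda\}\,\|\nabla_{t,Z}U_\nu(t)\|_2,
$$
$$
c_\lambda=\|e_\lambda\|_{L^4}+\|G_\lambda\|_{L^1L^2}^{1/2}+\|F_\lambda\|_{r'}+\|\partial_tU_\lambda\|_r+\lambda^{-1}.
$$
We have $\sum_\lambda e_\lambda(t)^2\lesssim1$. The sequences $\|G_\lambda\|_{L^1L^2}$ and $\|F_\lambda\|_{r'}$ are bounded in $\ell^2$, and $\|\partial_tU_\lambda\|_r$ is bounded in $\ell^r$. Hence $\sum c_\lambda^4\lesssim1$.

For $\lambda\ge2$, let $\theta_\lambda$ be the dyadic number in $[\lambda^{-1/3},2\lambda^{-1/3})$. Write $P_\lambda=\sum_\theta P_{\lambda,\theta}$, over dyadic $\theta\in[\theta_\lambda,1]$, where
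$$
P_{\lambda,\theta}=\varphi\big(D_y/(2\theta\lambda)\big)P_\lambda,
$$
with $\varphi_0$ in place of $\varphi$ when $\theta=\theta_\lambda$. We shall prove
$$
\|P_{\lambda,\theta}U\|_{L^4L^8}\lesssim\theta^{-1/100}\lambda^{-1/8}c_\lambda . \tag{6}
$$
Bernstein's inequality from $L^8$ to $L^{10}$ contributes the factor $(\theta\lambda^3)^{1/40}$. So (6) can be summed in $\theta$ to give $\|U_\lambda\|_{L^4L^{10}}\lesssim\lambda^{-1/20}c_\lambda$, a bound which is trivial for $\lambda=1$. The embedding $B^{1/20}_{10,4}(\mathbb R^3)\subset L^{12}$ then yields $\|U\|_{L^4L^{12}}^4\lesssim\sum c_\lambda^4\lesssim1$, as required.

Fix $\lambda,\theta$, and write $P=P_{\lambda,\theta}$ and $V=PU$. Then $V$ is smooth in $Z$ and odd in $y$, and
$$
V_{tt}-LV=PF+PG+\mathcal C,\qquad \mathcal C=\partial_i[P,a^{ij}]\partial_jU . \tag{7}
$$

### Step 1. The commutator

We claim
$$
\|\mathcal C(t)\|_2\lesssim\theta^{-1}e_\lambda(t). \tag{8}
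$$
The kernel $K$ of $P$ satisfies $\int|Z||\partial_iK|\lesssim\theta^{-1}$. Since $a$ is Lipschitz, $\partial_i[P,a]$ has norm $O(\theta^{-1})$ on $L^2$. This handles $w=\partial_jU_\nu$ for $\lambda/8<\nu<8\lambda$.

For other $\nu$ the term is $\partial_iP(aw)$. Only frequencies of $a$ of size $\gtrsim\max\{\lambda,\nu\}$ contribute, and these parts of $a$ and $\partial_ia$ are $O(1/\max\{\lambda,\nu\})$ in $L^\infty$. For $\nu\ge8\lambda$ this gives the bound $(\lambda/\nu)\|w\|_2$. For $\nu\le\lambda/8$, the Leibniz rule gives $(\nu/\lambda)\|w\|_2$. This proves (8). The same proof applies to $P_\lambda$, with $\theta=1$.

### Step 2. An $L^r$ bound

We claim
$$
\lambda\|U_\lambda\|_r\lesssim c_\lambda . \tag{9}
$$
Let $J$ be a mollifier in time at scale $1/\lambda$. Then $\lambda\|U_\lambda-JU_\lambda\|_r\lesssim\|\partial_tU_\lambda\|_r$.

Let $\tilde P_\lambda$ be a fattening of $P_\lambda$. Since $a^{ij}-\delta^{ij}$ is small, $\lambda^2\|JU_\lambda\|_r\lesssim\|\tilde P_\lambda JLU_\lambda\|_r$. The equation for $U_\lambda$ and the inequalities of Young and Bernstein bound the right side by a constant times
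$$
\lambda\|\partial_tU_\lambda\|_r+\lambda^{8\kappa}\|F_\lambda\|_{r'}+\lambda^{\frac12+4\kappa}\big(\|G_\lambda\|_{L^1L^2}+\|e_\lambda\|_{L^1}\big).
$$
As $\kappa\le1/8$, this is $\lesssim\lambda c_\lambda$, and (9) follows.

### Step 3. The normal derivative

Let $h=\partial_yV|_{y=0}$. Divide the time axis into intervals $I$ of length $\varepsilon_1\theta$, where $\varepsilon_1$ is a small constant depending on the chart. Let $\omega(t)\ge0$ equal $1$ on $2I$, vanish outside $3I$, and satisfy $|\omega'|\lesssim\theta^{-1}$.

Multiply (7) by $\omega V_y$ and integrate over $y>0$. Since $V=0$ on $y=0$,
$$
\tfrac12\iint\omega h^2\,dz\,dt=\iint_{y>0}\Big[\omega(PF+PG+\mathcal C)V_y+\omega'V_tV_y+\tfrac12\omega\,\partial_ya^{ij}\,\partial_iV\partial_jV\Big].
$$
Frequency localization gives $\|V_y(t)\|_2\lesssim\theta e_\lambda(t)\lesssim\theta$ and $\|V_y(t)\|_r\lesssim\theta\lambda\|U_\lambda(t)\|_r$. Hence
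$$
\|h\|^2_{L^2(2I\times\mathbb R^2)}\lesssim\int_{3I}\Big(e_\lambda^2+\theta\|G_\lambda(t)\|_2+\theta\lambda\|F_\lambda(t)\|_{r'}\|U_\lambda(t)\|_r\Big)dt .
$$
Square and sum, using Cauchy–Schwarz on the first term and (9) on the last:
$$
\sum_I\|h\|^4_{L^2(2I\times\mathbb R^2)}\lesssim\theta c_\lambda^4 . \tag{10}
$$

### Step 4. Localization

Take a partition of unity $\zeta_Q$ on $\mathbb R^{1+3}$, adapted to a grid of cubes $Q$ of side $\varepsilon_1\theta$ whose time sides are the intervals $I$, with $\operatorname{supp}\zeta_Q\subset2Q$. Keep only the cubes for which $2Q$ meets $\mathbb R\times\frac34B$. The discarded part of $V$ is $O(\lambda^{-M})$ in $L^\infty L^8$ for every $M$, because the kernel of $P$ has width at most $\lambda^{-2/3}$.

Let $W_Q=(1_{y>0}\zeta_QV)\circ\Phi^{-1}$, extended by zero. In Euclidean space,
$$
\Box W_Q=F_Q+G_Q-h_Q\delta_{\partial\Omega}.
$$
In the coordinates $Z$, we have $F_Q=1_{y>0}\zeta_QPF$, $h_Q=\zeta_Qh$, and
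$$
|G_Q|\lesssim1_{2Q}(|PG|+\Gamma),\qquad \Gamma=|\mathcal C|+\theta^{-1}|\nabla_{t,Z}V|+\theta^{-2}|V| .
$$
Note that $\|\Gamma(t)\|_2\lesssim\theta^{-1}e_\lambda(t)$.

For each $Q$, choose Euclidean axes with $e_3=n(z_Q)$, where $z_Q$ is the $z$-coordinate of its center. On $3Q$ we have $|n(z)-e_3|\le C\varepsilon_1\theta$. So the part of $\partial\Omega$ carrying $h_Q$ satisfies (2).

Let $S_Q$ be a multiplier as in Lemma 4 whose symbol is $1$ on the set
$$
\lambda/16\le|\xi|\le16\lambda,\qquad \theta\lambda/4\le|\xi_3|\le16\theta\lambda . \tag{11}
$$
If $\theta=\theta_\lambda$, omit the lower bound on $|\xi_3|$. Otherwise take $0\notin\operatorname{supp}\beta$.

Apply Lemma 4 to each $W_Q$ and sum fourth powers. The first three terms contribute $O(c_\lambda^4)$, by finite overlap, (9), and $r,r'\le4$. The boundary terms contribute $O(\theta^{-4/100}c_\lambda^4)$ by (10). Minkowski's and Hölder's inequalities give
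$$
\theta\sum_Q\|G_Q\|_{L^1L^2}^4\lesssim\theta\sum_I\Big(\int_{2I}\big(\|G_\lambda(t)\|_2+\theta^{-1}e_\lambda\big)dt\Big)^4\lesssim c_\lambda^4 .
$$
Therefore
$$
\Big(\sum_Q\|S_QW_Q\|_{L^4L^8}^4\Big)^{1/4}\lesssim\theta^{-1/100}\lambda^{-1/8}c_\lambda . \tag{12}
$$

### Step 5. Recovering $V$

Let $\tilde P$ be a fattening of $P$, with $\tilde PP=P$. We take its symbol even in $k_3$ and supported in
$$
\lambda/4\le|k|\le4\lambda,\qquad \theta\lambda/2\le|k_3|\le8\theta\lambda,
$$
again omitting the lower bound on $|k_3|$ if $\theta=\theta_\lambda$. Since $V=\tilde PV$ is odd, $\|V(t)\|_8\le2\|\tilde P(1_{y>0}V)(t)\|_8$.

Let $\chi_Q(Z)$ be a cutoff at scale $\theta$, equal to $1$ on the spatial projection of $2Q$ and supported in that of $3Q$. Then
$$
1_{y>0}\zeta_QV=\chi_Q\cdot(S_QW_Q)\circ\Phi+\chi_Q\cdot((1-S_Q)W_Q)\circ\Phi .
$$
The first terms are supported in the cubes $3Q$. So their sum is bounded in $L^4L^8$ by (12).

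It remains to show that $\tilde P$ applied to the second term is negligible. Consider
$$
\mathcal K(k,\xi)=\int e^{i(\xi\cdot\Phi(Z)-k\cdot Z)}\chi_Q(Z)\,dZ,
$$
for $k$ in the support of $\tilde P$ and $\xi$ outside (11). If $|\xi|\notin[\lambda/16,16\lambda]$, the gradient of the phase is $\gtrsim\lambda+|\xi|$. Otherwise its $y$-derivative is
$$
n(z)\cdot\xi-k_3=\xi_3-k_3+O(\varepsilon_1\theta\lambda),
$$
which has modulus at least $\theta\lambda/8$.

Rescale $Z$ by $\theta$, and put $\Lambda=\theta^2(\lambda+|\xi|)\ge(\lambda+|\xi|)^{1/3}$. The gradient of the phase is now $\gtrsim\Lambda$ and its higher derivatives are $O(\Lambda)$. Hence $|\mathcal K|\lesssim_M(\lambda+|\xi|)^{-M}$ for all $M$.

Since $|\widehat{W_Q}(t,\xi)|\lesssim1$ and there are $O(\theta^{-4})$ relevant cubes, these terms contribute $O(\lambda^{-M})$ for all $M$. As $c_\lambda\ge\lambda^{-1}$, this proves (6).

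For an interior piece we have $L=\Delta$ on $\mathbb R^3$. Step 2 and Lemma 4, with $W=U_\lambda$, $\theta=1$ and $h=0$, give $\|U_\lambda\|_{L^4L^8}\lesssim\lambda^{-1/8}c_\lambda$ directly. ∎

## 4. Stronger damping and memory

For $m>5/3$ we use the nonlinear multiplier of [TY, LMHZ], in the following form.

**Lemma 5.** *Let $1<\ell\le8/5$ and $j=5\ell-4$. For $v$ and $I$ as in Theorem 1,*
$$
\|v\|_{L^jL^{3j}}\lesssim\|v\|_{\mathcal H}+\|v_t\|_{8/3}+\|F\|_\ell+\|G\|_{L^1L^2}.
$$

*Proof.* For $j\le2$ this is Sobolev's inequality. Let $2<j\le4$ and normalize the right side to $1$. Put $v_n=\min\{|v|,n\}$ and $Y=\iint v_n^{j-2}|\nabla v|^2<\infty$. Sobolev's inequality for $v\,v_n^{j/2-1}$ and Hölder's inequality give
$$
\|v_n\|_{L^jL^{3j}}^j+\iint v^6v_n^{j-2}\lesssim Y .
$$
Test the equation with $\psi=v\,v_n^{j-2}$. This is a Lipschitz function of $v$, and it is $O(1)$ in $L^\infty L^2$. Since $4(j-2)\le j+4$ and $\ell'=\frac{j+4}{j-1}\le6$,
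$$
Y\lesssim1+\|v_n^{j-2}\|_4+\|\psi\|_{\ell'}\lesssim1+Y^{\frac{j-2}{j+4}}+Y^{\frac{j-1}{j+4}} .
$$
So $Y\lesssim1$. Let $n\to\infty$. ∎

Put $\mu*u(t)=\int_0^t\mu(t-s)u(s)\,ds$ and $\eta=\mu*u+b$. The linear part of (1) is $\mathcal Lu=u_{tt}-\Delta(k_0u-\eta)$.

**Lemma 6.** *Let $\mathcal Lu=F+G$ on $(0,T)$, with $T\le T_0$ and $A:=\|b\|_{\mathcal B_{T_0}}+\|u\|_{\mathcal H}+\|u_t\|_r<\infty$.*

*(i) $\|u\|_X\le C(T_0)\,(A+\|F\|_{r'}+\|G\|_{L^1L^2})$.*

*(ii) If $m\le5/3$, then $\|u\|_X^4\le C'(1+\|G\|_{L^1L^2})$, where $C'$ depends on $T_0$ and on a bound for $A+\|F\|_{r'}$.*

*(iii) If $m>5/3$, $G=0$ and $F\in L^\ell$ with $1<\ell\le r'$, then $u\in L^{5\ell}_{t,x}$.*

*Proof.* We have
$$
(\mu*u)_t=\mu(0)u+\mu'*u,\qquad(\mu*u)_{tt}=\mu(0)u_t+\mu'(t)u(0)+\mu'*u_t .
$$
Thus $\eta\in L^\infty H^1_0$, $\eta_t\in L^\infty L^2\cap L^1L^6\subset L^{8/3}_{t,x}$ and $\eta_{tt}\in L^1L^2$, all with norms $O(A)$.

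The function $v=k_0u-\eta$ solves
$$
v_{tt}-k_0\Delta v=k_0(F+G)-\eta_{tt}.
$$
Moreover $u=\sum_{j\ge0}k_0^{-j-1}(\mu*)^j(v+b)$. Since $\int\mu=k_0-1$, each mixed Lebesgue norm of $u$ is at most that of $v+b$.

For (i), rescale time and apply Theorem 1 to $v$ if $m\le5/3$, and Lemma 5 with $\ell=r'$ otherwise. For (ii), split $(0,T)$ into $O(1+\|G\|_{L^1L^2})$ intervals on each of which $\|G\|_{L^1L^2}\le1$, and sum the fourth powers of the bounds for $v$. For (iii), use Lemma 5 and $\int_\Omega|u|^{j+4}\le\|u\|_{3j}^j\|u\|_6^4$. ∎

We also use two classical facts; see [LS], and [D, GRSTT] for the memory term.

**Energy identity.** Suppose $\|u\|_{\mathcal H}+\|u_t\|_r<\infty$ and $\mathcal Lu=H\in L^1L^2+L^{r'}$, with a finite-energy history. Then $(u,u_t)$ is continuous in $H_0^1\times L^2$, $\mathscr E[u]$ is absolutely continuous, and
$$
\frac{d}{dt}\mathscr E[u]+\tfrac12\mathcal D=\int_\Omega Hu_t,\qquad\mathcal D(t)=-\int_0^\infty\mu'(s)|u(t)-u(t-s)|_1^2\,ds\ge0 . \tag{13}
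$$
Indeed, regularization in time shows that $\frac12\|u_t\|_2^2+\frac{k_0}2|u|_1^2-\langle\eta,u\rangle$ has derivative $\int Hu_t-\langle\eta_t,u\rangle$. Adding $\frac12\int\mu(s)|u(t-s)|_1^2ds$ gives (13).

Consequently, if $\mathcal Lu+g(u_t)=H$ and $\mathcal L\tilde u+g(\tilde u_t)=\tilde H$, then $z=u-\tilde u$ satisfies
$$
\mathscr E[z](t)+c\int_0^t\!\!\int|z_t|^r\le\mathscr E[z](0)+\int_0^t\!\!\int(H-\tilde H)z_t . \tag{14}
$$

**The monotone problem.** For finite-energy data, $H\in L^1L^2+L^{r'}$ and globally Lipschitz $f_0$, the equation $\mathcal Lu+g(u_t)=H+f_0(u)$ has a unique weak solution on any $[0,T]$. For $f_0=0$ this is the Galerkin–Minty method with (13). The term $f_0$ is then added by contraction, using (14).

## 5. Proof of Theorem 2

Let $N=L^1L^2$ if $m\le5/3$ (Case I), and $N=L^{r'}_{t,x}$ if $m>5/3$ (Case II). Hölder's inequality gives
$$
\|u^5\|_N\lesssim\|u\|_{\mathcal H}\|u\|_X^4\quad\text{(I)},\qquad\|u^5\|_N\lesssim\|u\|_{\mathcal H}^{4/r'}\|u\|_X^{q/r'}\quad\text{(II)}. \tag{15}
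$$
So a weak solution in $X$ has $f(u)\in N$. It is therefore continuous and obeys (13).

### Stability and uniqueness in $X$

Let $u,\tilde u\in X$ be weak solutions with $\|\tilde u\|_{\mathcal H}+\|\tilde u_t\|_r+\|\tilde u\|_X\le B$, and let $z=u-\tilde u$. We show that
$$
\mathscr E[z](t)\le C\,\mathscr E[z](0)\quad\text{if }\mathscr E[z](0)\text{ is small}, \tag{16}
$$
with constants depending only on $u$, $B$ and $T$.

In Case I, $\|f(u)-f(\tilde u)\|_2\lesssim(1+\|u\|_{12}^4+\|\tilde u\|_{12}^4)|z|_1$ at each time. So (14) and Gronwall's lemma suffice.

In Case II we integrate by parts in time, as in [BL, LMHZ]. Write $f=f_1+f_2$, with $f_1$ Lipschitz, $|f_2'(s)|\lesssim s^4$ and $|f_2''(s)|\lesssim|s|^3$. Then $f_2(u)-f_2(\tilde u)=\mathcal Vz$, where
$$
|\mathcal V|\lesssim u^4+z^4,\qquad|\mathcal V_t|\lesssim(|u|+|\tilde u|)^3(|u_t|+|\tilde u_t|).
$$
Interpolation between $X$ and $L^\infty L^6$, with weight $q/(3r')\le1$ on $X$, bounds $u$ and $\tilde u$ in $L^{3r'}L^s$, where $\frac3s+\frac1r=\frac23$. So $\mathcal V_t$ is bounded in $L^1L^{3/2}$. Next,
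$$
\int_0^t\!\!\int\mathcal Vzz_t=\tfrac12\Big[\int\mathcal Vz^2\Big]_0^t-\tfrac12\int_0^t\!\!\int\mathcal V_tz^2 .
$$
The range of $u$ is compact in $L^6$, so $\int|\mathcal V|z^2\le\frac12\mathscr E[z]+C\|z\|_2^2+C\mathscr E[z]^3$. Also $\|z(t)\|_2^2\lesssim\mathscr E[z](0)+\int_0^t\mathscr E[z]$. Thus (14) gives
$$
\mathscr E[z](t)\lesssim\mathscr E[z](0)+\mathscr E[z](t)^3+\int_0^t(1+\|\mathcal V_t\|_{3/2})\,\mathscr E[z] .
$$
Gronwall's lemma and continuity prove (16).

### Existence

Let $u^0$ solve (1) with the given data and $f=0$. By Lemma 6, $u^0\in X(0,1)$. For $n\ge1$, let $u^n$ solve (1) with $f_n(s)=f(\max\{-n,\min\{s,n\}\})$ in place of $f$.

Put $z=u^n-u^0$ and $\delta(t)=\|f_n(u^n)\|_{N(0,t)}$ for $t\le1$. Suppose $\delta\le1$. Then (14) bounds $\|z_t\|_r$, so $\|g(u^n_t)-g(u^0_t)\|_{r'}\lesssim\|z_t\|_r$. Since $z$ has zero data and history, (14) and Lemma 6(i) give, uniformly in $n$:

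- In Case I, $\|z\|_{\mathcal H}\lesssim\delta$ and $\|z_t\|_r+\|z\|_X\lesssim\delta^{2/r}$.
- In Case II, $\|z\|_{\mathcal H}^2+\|z_t\|_r^r\lesssim\delta^{r'}$ and $\|z\|_X\lesssim1$.

In both cases (15) gives $\|z^5\|_N\lesssim\delta^2$. Hence
$$
\delta(t)\le C\big\|1+|u^0|^5\big\|_{N(0,t)}+C\delta(t)^2 .
$$
By continuity, for each small $\varepsilon$ there is $T>0$ such that $\delta(T)\le\varepsilon$ for all $n$. Then $\|u^n-u^0\|_{\mathcal H}\lesssim\varepsilon^{1/2}$ on $(0,T)$.

A subsequence converges to some $u\in X$, strongly in $C([0,T];L^s)$ for $s<6$. Also $u^n(t)\rightharpoonup u(t)$ in $H^1_0$ for each $t$, and $u^n_t\to u_t$ weak-$*$ in $L^\infty L^2\cap L^r$.

Let $\hat u$ solve the monotone problem with $H=f(u)\in N$ and the same data. We show that $\hat u=u$. By (14),
$$
\tfrac12|u^n(t)-\hat u(t)|_1^2\le\int_0^t\!\!\int(f_n(u^n)-f(u))(u^n_t-\hat u_t).
$$
The first factor is bounded in $N$ and tends to zero in $L^1_{t,x}$. The function $\hat u_t\in C_tL^2\cap L^r$ can be approximated by bounded functions in the norm dual to $N$. So its contribution tends to zero.

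Let $\mathcal F_n,\mathcal F$ be the primitives of $f_n,f$ vanishing at $0$. By the chain rule, the right side equals $\int[\mathcal F_n(u^n(t))-\mathcal F(u(t))]+o(1)$. At time $t$,
$$
|\mathcal F_n(u^n)-\mathcal F_n(u)|\lesssim(1+|u|^5)|u^n-u|+|u^n-u|^6,
$$
and $|u^n-u|\rightharpoonup0$ in $L^6$. So the right side is at most $C\varepsilon^2|u^n-u|_1^2+o(1)$.

The left side equals $\frac12|u^n-u|_1^2+\frac12|u-\hat u|_1^2+o(1)$. For small $\varepsilon$ we conclude that $u=\hat u$. Thus $u$ solves (1).

### Continuation and dependence on the data

The data of a solution in $X$ at a later time $t_0$ are admissible. Indeed, the new history term is $b(t+t_0)+\int_0^{t_0}\mu(t+t_0-s)u(s)\,ds$, and its $W^{2,1}L^2$ regularity follows from one integration by parts in $s$. So local solutions glue to a maximal one. This proves (a).

If $T^*<\infty$ and $f(u)\in N(0,T^*)$, then the monotone problem and Lemma 6 extend $u$ to $[0,T^*]$, and we can restart. Hence
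$$
T^*<\infty\ \Longrightarrow\ \|f(u)\|_{N(0,T^*)}=\infty . \tag{17}
$$
Together with (15), this proves (b) for $p=5$.

For (c), let $z=u-\tilde u$. As long as $\|z^5\|_{N(0,t)}\le1$, the term $f(\tilde u)$ is bounded in $N$. Then (13) and Lemma 6 provide a bound $B$ for $\tilde u$. For small $\mathscr E[z](0)$, (16) and (15) improve the assumption to $\|z^5\|_{N(0,t)}\le\frac12$. Continuity and (17) prove (c).

### Every weak solution lies in $X$ when $p<5$

Suppose $\|u\|_{\mathcal H}+\|u_t\|_r<\infty$ on $(0,T)$.

In Case II, suppose $u\in L^s_{t,x}$ with $s\ge6$. Lemma 6(iii), with $F=f(u)-g(u_t)$, improves $s$ to $\min\{5r',5s/p\}$. After finitely many steps $f(u)\in L^{r'}$, and Lemma 6(i) gives $u\in X$.

In Case I we use only $|f(u)|\le1+|u|^p$, so we may assume $3\le p<5$. Let $J_\lambda=e^{\lambda^{-2}\Delta}$ be the Dirichlet heat semigroup. Put $u_\lambda=J_\lambda u$ and $n_\lambda=\|u_\lambda\|_X^4<\infty$ for $\lambda\ge1$.

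The operator $J_\lambda$ is positive, commutes with the linear equation, and is a contraction on $H^1_0$ and on every $L^s$. It maps $L^{6/p}$ to $L^2$ with norm $O(\lambda^{(p-3)/2})$. Lemma 6(ii) gives
$$
n_\lambda\lesssim1+\|J_\lambda f(u)\|_{L^1L^2}.
$$
In particular $n_\lambda\lesssim\lambda^{(p-3)/2}$. Now split $u=u_\lambda+(u-u_\lambda)$ on the right. The term $\||u_\lambda|^p\|_{L^1L^2}\lesssim n_\lambda^{p/5}$ can be absorbed, so
$$
n_\lambda\lesssim1+\lambda^{(p-3)/2}\|u-u_\lambda\|_{L^5L^6}^p .
$$
Interpolation between $L^\infty L^2$ and $X$ gives
$$
\|u_{2\lambda}-u_\lambda\|_{L^5L^6}\lesssim\lambda^{-1/5}(n_\lambda+n_{2\lambda})^{1/5}.
$$
If $n_\lambda\lesssim\lambda^a$ with $0\le a<1$, dyadic summation therefore yields
$$
n_\lambda\lesssim1+\lambda^{\frac{pa}5-\frac{3(5-p)}{10}} .
$$
Starting from $a=(p-3)/2$, we reach $a=0$ in finitely many steps. Thus $u\in X$.

This proves uniqueness among weak solutions. If $T^*<\infty$ and $|u|_1$ is bounded, then the energy identity bounds $\|u\|_{\mathcal H}+\|u_t\|_r$ on $(0,T^*)$. So $u\in X(0,T^*)$, contradicting (17). This completes (b).

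### Global existence

For $p\le m$ we have $pr'\le p+1$. As in [GT],
$$
\frac d{dt}\Big(\mathscr E+\frac{\|u\|_{p+1}^{p+1}}{p+1}\Big)\le\int\big(2|u|^p|u_t|-|u_t|^r\big)\lesssim1+\|u\|_{p+1}^{p+1}.
$$
For defocusing $f$ we have $\mathscr E\le E(0)$. In both situations $\mathscr E$ is bounded on bounded time intervals, and (b) applies. When $p=5\le m$, note that $q\le2$, so the energy controls the $X$ norm. This proves (d). ∎

## 6. Proof of Theorem 3

Put $\Pi(t)=\|u(t)\|_{p+1}^{p+1}$, $A(t)=\int uu_t$ and $K(t)=\int_t^\infty\mu$. In this section all norms are taken at fixed time. By (13),
$$
E'=-\|u_t\|_r^r-\tfrac12\mathcal D,\qquad \tfrac12|u|_1^2\le\mathscr E\le|E(0)|+\Pi . \tag{18}
$$
Since $r<6$, we may test (1) with $u$. This gives
$$
2E=-A'+2\|u_t\|_2^2+\tfrac{p-1}{p+1}\Pi+\mathcal Q-\int g(u_t)u, \tag{19}
$$
where
$$
\mathcal Q(t)=\int_0^\infty\mu(s)\big(|u(t-s)|_1^2-\langle u(t),u(t-s)\rangle\big)ds .
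$$
The condition $p>\sqrt{k_0}$ in [GRS] comes from estimating the memory term at each fixed time. We instead average in time against a weight, in the spirit of the test function method, and use the dissipation $\mathcal D$.

For $T>0$ and $\beta\ge1$, put
$$
\rho(t)=(1-t/T)^\beta,\qquad \Lambda(t)=-\rho'/\rho=\beta/(T-t)\qquad(0\le t<T).
$$
For $t<0$ put $\rho=1$ and $\Lambda=0$.

**Lemma 7.**
$$
\int_0^T\rho^2\big(\tfrac12\mathcal D+\Lambda\mathcal Q\big)dt\ge-\tfrac12\int_0^T\Lambda\rho^2\Big(\frac{k_0}\beta+K(t)\Big)|u(t)|_1^2\,dt .
$$

*Proof.* For $\tau<t$ write $x=u(t)$, $y=u(\tau)$, $s=t-\tau$ and $\varrho=\rho(t)/\rho(\tau)$. Twice the left side is the integral, over $0<t<T$ and $\tau<t$, of
$$
\rho(t)^2\Big[-\mu'(s)|x-y|_1^2+2\Lambda(t)\mu(s)\big(|y|_1^2-\langle x,y\rangle\big)\Big].
$$
Since $-\mu'+\Lambda\mu\ge0$ and $2\langle x,y\rangle\le\varrho|x|_1^2+\varrho^{-1}|y|_1^2$, this is at least
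$$
\rho(t)^2\big[-\mu'(1-\varrho)-\Lambda(t)\mu\varrho\big]|x|_1^2-\partial_t\big[\mu(t-\tau)\rho(t)(\rho(t)-\rho(\tau))\big]\,|y|_1^2 .
$$
Both terms are absolutely integrable, since the history has finite energy. The second integrates to zero in $t$, because its bracket vanishes at $t=\max\{\tau,0\}$ and at $t=T$.

In the first term, fix $t$ and integrate by parts in $s$, using $\partial_s\varrho=-\Lambda(t-s)\varrho$. The bracket integrates to
$$
-\int_0^\infty\mu(s)\,\varrho\,\big(\Lambda(t)-\Lambda(t-s)\big)ds .
$$
For $s<t$, put $\vartheta=(T-t)/(T-t+s)$. Then
$$
\varrho\,\big(\Lambda(t)-\Lambda(t-s)\big)=\Lambda(t)\vartheta^\beta(1-\vartheta)\le\Lambda(t)/\beta .
$$
For $s>t$ the same quantity is at most $\Lambda(t)$. ∎

### Proof of (a)

Integrating $(\rho^2E)'$ gives
$$
E(0)=\int_0^T\rho^2\big(\|u_t\|_r^r+\tfrac12\mathcal D+2\Lambda E\big)dt .
$$
Insert (19) and integrate the $A'$ term by parts. We have
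$$
|(\Lambda\rho^2)'A|\le2\Lambda^2\rho^2|A|\le\Lambda\rho^2\big(2\|u_t\|_2^2+\tfrac12\Lambda^2\|u\|_2^2\big)
$$
and $\Lambda|g(u_t)u|\le|u_t|^r+\Lambda^r|u|^r$. With Lemma 7, this yields
$$
E(0)\ge\frac\beta TA(0)+\int_0^T\Lambda\rho^2\Big[\tfrac{p-1}{p+1}\Pi-\tfrac12\Lambda^2\|u\|_2^2-\Lambda^m\|u\|_r^r-\tfrac12\Big(\frac{k_0}\beta+K\Big)|u|_1^2\Big]dt .
$$

Put $\gamma_1=\frac{2(p+1)}{p-1}$ and $\gamma_2=\frac{m(p+1)}{p-m}$. Fix a small $\varepsilon>0$. Choose $\beta>\max\{\gamma_1,\gamma_2,k_0/\varepsilon\}$, and choose $t_1$ with $K(t_1)\le\varepsilon$. By Young's inequality and (18), for $t\ge t_1$ the bracket is at least
$$
\big(\tfrac{p-1}{p+1}-3\varepsilon\big)\Pi-2\varepsilon|E(0)|-C_\varepsilon(\Lambda^{\gamma_1}+\Lambda^{\gamma_2}).
$$
Now $\int_0^T\Lambda\rho^2=\frac12$ and $\int_0^T\Lambda^{1+\gamma_i}\rho^2=O(T^{-\gamma_i})$. The interval $[0,t_1]$ contributes $O(1/T)$. Letting $T\to\infty$ gives
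$$
E(0)\ge\tfrac12\big(\tfrac{p-1}{p+1}-3\varepsilon\big)\inf_{t\ge t_1}\Pi-\varepsilon|E(0)| .
$$
Let $t_1\to\infty$ and then $\varepsilon\to0$. Since any time can serve as the initial time, (a) follows.

### Proof of (b)

The case $E(0)<0$ is immediate from (a).

Suppose $E(0)<d$ and $\mathscr E(0)>y_0$. If $\mathscr E(t)=y_0$ at some time, then $\Pi(t)\le(2\gamma^2y_0)^{(p+1)/2}=2y_0$. This forces $E(t)\ge d$, which is impossible. So $\mathscr E>y_0$ throughout, and
$$
\Pi=(p+1)(\mathscr E-E)>(p+1)(y_0-d)=2y_0 .
$$
If $u$ were global, (a) would give $E(0)\ge d$.

### Proof of (c)

By (a), $E_\infty=\lim E\ge0$ and $\liminf\Pi<\infty$. Thus $\int_0^\infty\|u_t\|_r^r\,dt<\infty$, and for each $L$
$$
\sup_{|s|\le L}\|u(t+s)-u(t)\|_2\to0\qquad(t\to\infty). \tag{20}
$$

*Limit points.* Let $t_n\to\infty$ with $\Pi(t_n)\le B$. By (18), a subsequence of $u(t_n)$ converges to some $\psi$, weakly in $H^1_0$ and strongly in $L^{p+1}$.

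At times when $\Pi\le B+1$, $u$ is bounded in $L^6$. At such times in $[t_n-1,t_n+1]$, (20) and interpolation give $\Pi(t)=\Pi(t_n)+o(1)$. By continuity, $\Pi\le B+1$ on this whole interval for large $n$.

Now pass to the limit in the equation for $u(t_n+\cdot)$ on $[-1,1]$, written as
$$
u_{tt}-\Delta u-\Delta\int_0^\infty\mu(s)(u(t)-u(t-s))\,ds+g(u_t)=f(u).
$$
The part $s\le L$ of the integral tends to zero by (20). The part $s>L$ has $H_0^1$ norm at most $(2K(L)\mathscr E)^{1/2}$, which is uniformly small for large $L$. Hence $-\Delta\psi=f(\psi)$. By lower semicontinuity,
$$
\tfrac{p-1}{2(p+1)}\lim\Pi(t_n)=\tfrac12|\psi|_1^2-\tfrac1{p+1}\|\psi\|_{p+1}^{p+1}=:\mathcal J(\psi)\le E_\infty . \tag{21}
$$

*Boundedness.* Suppose $\Pi$ is unbounded. Since it is continuous and $\liminf\Pi<\infty$, it takes every sufficiently large value along a sequence $t_n\to\infty$. This contradicts (21). So $\Pi$ and $\mathscr E$ are bounded. Dominated convergence for the initial history then gives
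$$
\limsup_{t\to\infty}\int_L^\infty\mu(s)|u(t-s)|_1^2\,ds\le CK(L). \tag{22}
$$

*Strong convergence.* Take any $t_n\to\infty$, and pass to a subsequence with limit $\psi$ as above. Put $z_n=u(t_n+\cdot)-\psi$. Then $z_n\to0$ in $L^{p+1}$, locally uniformly in time. Fix $\zeta\in C_c^\infty(\mathbb R)$ with $\int\zeta^2=1$, and let
$$
a_*=\sup_{\tau\in\mathbb R}\ \limsup_{n\to\infty}\int\zeta(t-\tau)^2|z_n(t)|_1^2\,dt<\infty .
$$
Test the equation for $z_n$ with $\zeta(t-\tau)^2z_n$. The inertial, damping and source terms tend to zero. Split the memory integral at $s=L$, and use Cauchy–Schwarz and (22). This gives
$$
k_0a_*\le(k_0-1)a_*+CK(L).
$$
So $a_*=0$.

Together with (22), this shows that $\int\zeta(t)^2E(t_n+t)\,dt\to\mathcal J(\psi)$. Thus $E_\infty=\mathcal J(\psi)$, and so $\mathscr E(t_n)\to\frac12|\psi|_1^2$. Since $u(t_n)\rightharpoonup\psi$ in $H^1_0$, it follows that $(u,u_t)(t_n)\to(\psi,0)$ strongly. The sequence $t_n$ was arbitrary, which proves (c). ∎

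## References

[BL] L. Bociu, I. Lasiecka, Local Hadamard well-posedness for nonlinear wave equations with supercritical sources and damping, *J. Differential Equations* 249 (2010); see also *Discrete Contin. Dyn. Syst.* 22 (2008).

[BLP] N. Burq, G. Lebeau, F. Planchon, Global existence for energy critical waves in 3-D domains, *J. Amer. Math. Soc.* 21 (2008).

[BRS] N. Burq, G. Raugel, W. Schlag, Long time dynamics for damped Klein–Gordon equations, arXiv:1505.05981.

[BSS] M. Blair, H. Smith, C. Sogge, Strichartz estimates for the wave equation on manifolds with boundary, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 26 (2009).

[CK] M. Christ, A. Kiselev, Maximal functions associated to filtrations, *J. Funct. Anal.* 179 (2001).

[D] C. Dafermos, Asymptotic stability in viscoelasticity, *Arch. Rational Mech. Anal.* 37 (1970).

[F] E. Feireisl, Global attractors for semilinear damped wave equations with supercritical exponent, *J. Differential Equations* 116 (1995).

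[GRS] Y. Guo, M. Rammaha, S. Sakuntasathien, Blow-up of a hyperbolic equation of viscoelasticity with supercritical nonlinearities, arXiv:1607.06579.

[GRSTT] Y. Guo, M. Rammaha, S. Sakuntasathien, E. Titi, D. Toundykov, Hadamard well-posedness for a hyperbolic equation of viscoelasticity with supercritical sources and damping, *J. Differential Equations* 257 (2014).

[GT] V. Georgiev, G. Todorova, Existence of a solution of the wave equation with nonlinear damping and source terms, *J. Differential Equations* 109 (1994).

[LMHZ] C. Liu, F. Meng, X. Han, C. Zhang, Well-posedness and global attractor for wave equation with nonlinear damping and super-cubic nonlinearity, arXiv:2308.06208.

[LMZ] C. Liu, F. Meng, C. Zhang, Long-term behavior for wave equation with nonlinear damping and super-cubic nonlinearity, arXiv:2502.10774.

[LS] J.-L. Lions, W. Strauss, Some non-linear evolution equations, *Bull. Soc. Math. France* 93 (1965).

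[LZ] M. Liao, M. Zhang, A viscoelastic wave equation with nonlinear damping and supercritical variable-exponent logarithmic sources, arXiv:2610.15528.

[M] S. Messaoudi, Blow up and global existence in a nonlinear viscoelastic wave equation, *Math. Nachr.* 260 (2003).

[P] T. Perrin, The damped focusing cubic wave equation on a bounded domain, arXiv:2310.12644.

[SS] H. Smith, C. Sogge, On the $L^p$ norm of spectral clusters for compact manifolds with boundary, *Acta Math.* 198 (2007).

[TY] G. Todorova, B. Yordanov, On the regularizing effect of nonlinear damping in hyperbolic equations, *Trans. Amer. Math. Soc.* 367 (2015).

[V] E. Vitillaro, Global nonexistence theorems for a class of evolution equations with dissipation, *Arch. Rational Mech. Anal.* 149 (1999).
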